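\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent$\bullet$ #1\par\smallskip}

\title[Global existence and scattering for resonant radial phases]{Global existence and scattering for resonant radial phases: an application to two-dimensional Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

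\begin{document}

\begin{abstract}
We prove global existence and scattering for small localized solutions of a class of quadratic dispersive systems in dimension two. The phase is radial, and may have inflection points, vanishing group velocities and space-time resonances. The result applies to the BBM--BBM system, to the KdV--KdV system and to almost every $abcd$-Boussinesq system with $a,c<0<b,d$. For these systems, in the long wave regime, every smooth localized irrotational datum gives a global solution that scatters, once the long wave parameter is small enough.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the global behavior of small solutions to
\begin{equation}\label{eq}
\partial_t u+iLu=Q(u,u),\qquad L=\operatorname{diag}\big(g(|D|),-g(|D|)\big),
\end{equation}
where $u=(u_+,u_-)(t,x)\in\mathbb C^2$ and $x\in\R^2$. The map $Q$ is bilinear and symmetric. Each component of $Q(u,w)$ is a finite sum of terms
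\begin{equation}\label{Q}
|D|\jb{D}^{-\nu}m_3(D)\big(m_1(D)u_{\pm}\;m_2(D)w_{\pm'}\big),
\end{equation}
where $\nu\in[0,2]$ is fixed and the $m_j$ are symbols of order zero. We make four assumptions on the phase. The first two are

\medskip
(H0) $g$ is real, odd and analytic on $\R$, $g^2$ is a rational function, $g'(0)=1$, $g'''(0)\neq0$, and $k^{-\nu}\lesssim|g'(k)|\lesssim k^2$ for large $k$.

\smallskip
(H1) The positive zeros of $g'$, $g'-1$ and $g'+1$ are simple.
\medskip

The other two concern the interaction of three waves. A \emph{triangle} is a triple $(k_1,k_2,k_3)$ with $0<k_1\le k_2\le k_3\le k_1+k_2$. Given a triangle and signs $\iota_1,\iota_2,\iota_3$, we set
\begin{gather*}
\Phi=\sum_{j=1}^3\iota_jg(k_j),\qquad \rho=k_1+k_2-k_3,\qquad (v_1,v_2,v_3)=\big(\iota_1g'(k_1),\iota_2g'(k_2),-\iota_3g'(k_3)\big),\\
W=\max_{\{j,p,q\}=\{1,2,3\}}|v_j|\,|v_p-v_q|,\qquad \Theta=W+\frac{|\Phi|+\rho\max_j|v_j|}{\jb{k_1}\jb{k_3}^\nu}.
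\end{gather*}

(H2) $\Theta>0$ for every triangle and every choice of signs.

\smallskip
(H3) $\Theta\gtrsim k_1\jb{k_1}^{-4}k_3^{4-3\nu}$ when $k_3$ is large enough.

\begin{remark}\label{r:H2}
A triangle is \emph{resonant} if $\Phi=0$ and \emph{flat} if $\rho=0$. In the flat case the three frequencies are collinear, and the $v_j$ are the group velocities along their common line. Assumption (H2) says that no resonant triangle is of one of the following types:
\begin{enumerate}
\item[(A)] the three $v_j$ vanish;
\item[(B)] the triangle is flat and $v_1=v_2=v_3$;
\item[(C)] the triangle is flat and two of the $v_j$ vanish.
\end{enumerate}
Space-time resonances, at which two velocities coincide, are allowed. No separation is required between the frequencies that create them and the frequencies that they create.
\end{remark}

We fix $s\ge2$ and, for $\delta\in(0,1]$, we use the norms
\begin{align*}
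\|f\|_{\cH_\delta}^2&=\sum_{i=0}^1\big\||D|^{-\frac12}\jb{D/\delta}^s\Omega^if\big\|_{L^2}^2,\\
\|f\|_{\cY_\delta}&=\||D|^{-\frac14}f\|_{\cH_\delta}+\|\jb{D}^3f\|_{\cH_\delta}+\|\Omega f\|_{\cH_\delta}+\|Sf\|_{\cH_\delta},
\end{align*}
where $\Omega=x_1\partial_2-x_2\partial_1$ and $S=x\cdot\nabla$. Every Schwartz function belongs to $\cY_\delta$, whatever its mean. Theorem \ref{t:general} gives global existence and scattering for \eqref{eq}. It has three features: (i) resonances are allowed, (ii) only the norm $\cH_\delta$ has to be small, while the norm $\cY_\delta$ may be exponentially large, and (iii) the constants do not depend on $\delta$.

Point (i) is the main difficulty. Resonances rule out a normal form. Moreover, the linear estimates of Melinand \cite{Mel} give a decay $|t|^{-5/6}$ at a simple inflection point of $g$ and $|t|^{-1/2}$ at a simple zero of $g'$, which is far from integrable. We do not try to propagate any decay rate. In Proposition \ref{p:log} we show that, thanks to one angular derivative, the quadratic term is bounded on a time interval of length $T$ with a loss of only $(\log T)^5$. In Proposition \ref{p:gain} we show that this loss becomes a gain $T^{-\gamma}$ when one input is a localized free wave. The exponent $\gamma$ is very small, but this is enough. At time $T$ the solution is the free evolution of its state at time $T^\kappa$, plus an error which is a negative power of $\log T$. Only the square of this error meets the logarithmic loss. The same argument gives point (ii).

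Point (iii) comes from our motivation, the $abcd$-Boussinesq systems \cite{BCS,BCL}
\begin{equation}\label{abcd}
\left\{\begin{aligned}
&(1-\mu b\Delta)\partial_t\zeta+(1+\mu a\Delta)\nabla\cdot V+\eps\nabla\cdot(\zeta V)=0,\\
&(1-\mu d\Delta)\partial_tV+(1+\mu c\Delta)\nabla\zeta+\tfrac\eps2\nabla|V|^2=0.
\end{aligned}\right.
\end{equation}
Here $\zeta$ is the surface elevation, $V$ is the horizontal velocity, $\eps$ measures the amplitude and $\mu$ the shallowness. The long wave regime is $\eps\sim\mu\ll1$. We treat three families:
\begin{enumerate}
\item[(I)] the generic systems $a,c<0<b,d$, for all $b,d$ and all $(a,c)$ outside an exceptional set $\mathcal E_{b,d}$, which is defined in Subsection \ref{ss:generic} and is contained in an algebraic curve;
\item[(II)] the BBM--BBM systems $a=c=0$, $b,d>0$;
\item[(III)] the KdV--KdV systems $b=d=0$, with $a=c>0$ or $a,c<0$.
\end{enumerate}
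We write $U=(\zeta,V)$, and $\mathcal S_\mu(t)$ for the linear flow of \eqref{abcd}.

\begin{theorem}\label{t:abcd}
Let $(a,b,c,d)$ belong to {\rm(I)}, {\rm(II)} or {\rm(III)}. There exist $c_0,C>0$ with the following property. Let $\mu\in(0,1]$, $\eps>0$ and $U_0=(\zeta_0,V_0)\in\cY_1$ satisfy $\operatorname{curl}V_0=0$ and
\[
\eps\,\|U_0\|_{\cY_1}\le c_0\,\mu^{\frac34}\big(\log\tfrac2\mu\big)^{-6}.
\]
Then \eqref{abcd} has a unique solution $U\in\mathcal C(\R;\cY_1)$ with $U(0)=U_0$, and
\[
\sup_{t\in\R}\|U(t)-\mathcal S_\mu(t)U_0\|_{\cH_1}\le C\eps\mu^{-\frac34}\big(\log\tfrac2\mu\big)^5\|U_0\|_{\cY_1}^2 .
\]
Furthermore, there exist $U_\pm\in\cH_1$ such that $\|U(t)-\mathcal S_\mu(t)U_\pm\|_{\cH_1}\to0$ as $t\to\pm\infty$.
\end{theorem}

When $\eps=\mu$, the condition holds for any given $U_0$ as soon as $\mu$ is small. The solution then stays within $O(\mu^{1/4}|\log\mu|^5)$ of the linear one for all times.

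Existence for \eqref{abcd} on the time scale $1/\eps$ is known for most parameters \cite{MSZ,SX12,SWX,Bur}. For the two-dimensional KdV--KdV system with $a=c>0$, the lifespans $\eps^{-1/2}$ and $\eps^{-2/3}$ were obtained in \cite{LPS} and \cite{SX20}. Tesfahun and Selberg \cite{TS} used Strichartz estimates to reach $\eps^{-3/2+}$ for the system $a<0$, $b=c=d=0$, which we do not treat. In the Hamiltonian case $b=d>0$, $a,c<0$, small solutions are global by conservation of energy, and Kwak and Mu\~noz \cite{KM} proved local energy decay for radial ones when $-a,-c>b/9$. These results need no localization of the data, whereas ours does. As far as we know, the literature contains no global existence result in dimension two for (II), (III) or the systems of (I) with $b\ne d$, and no scattering result for any of the three families. We do not cover the other well-posed parameters, such as the classical Boussinesq and Bona--Smith systems, nor the sets $\mathcal E_{b,d}$, nor rotational data.

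Space-time resonances \cite{GMS} have been overcome in dimension two for the Euler--Maxwell system \cite{DIP}, for gravity-capillary waves \cite{DIPP} and for Klein--Gordon systems \cite{Zhu}, by a detailed analysis in weighted spaces. Gravity waves over a flat bottom, whose three-wave resonances all involve the zero frequency, are treated in \cite{Wang}. We borrow several ideas. The convolution estimates are in the spirit of \cite{Tao,BHT}, angular regularity is used as in \cite{St,CH}, and the index $-\frac12$ is the one found for KP-II in \cite{HHK}. A profile is split into a localized part and a small part in \cite{Zheng}. Lemma \ref{l:core} plays the role of the $L^2$ bound on Fourier integral operators in \cite{DIPP}, and its proof uses sublevel sets as in \cite{CCW}.

\subsection*{Notations}
\begin{itemize}
\item $\jb{\xi}=(1+|\xi|^2)^{1/2}$. A symbol of order zero satisfies $|\partial^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$.
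\item The constants $C$, and those implicit in $\lesssim$ and $\sim$, may depend on $g$, $Q$, $s$ and fixed cutoff functions. They never depend on $\delta$, $T$ or $R$. We write $\cH,\cY$ for $\cH_\delta,\cY_\delta$.
\item $\|\cdot\|$ denotes the $L^2$ norm in all variables, or the operator norm on $L^2$.
\item $\cA$ is the area of a triangle. By Heron's formula, $\cA^2\sim\rho\,k_1k_2k_3$.
\item $\chi_0$ is a smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $\chi$ is smooth, equal to $1$ on $[1,2]$ and supported in $(\frac12,3)$.
\end{itemize}

\section{Bilinear estimates and global existence}

Throughout this section we assume (H0)--(H3).

\subsection{Littlewood-Paley decomposition}

For $N\in2^{\mathbb Z}$, $P_N$ is a smooth Littlewood-Paley projection on $|\xi|\sim N$. Let $T\ge2$. For $M\in T^{-1}2^{\mathbb N}$, $\Delta_M$ is a smooth Littlewood-Paley projection on the time frequencies $M/2\le|\tau|\le2M$, with $\Delta_{1/T}$ covering all of $|\tau|\le 2/T$. We define
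\[
\|u\|_{X_T}=\sum_MM^{\frac12}\|\Delta_M(e^{itL}u)\|_{L^2_t\cH},\qquad \|G\|_{Z_T}=\sum_MM^{-\frac12}\|\Delta_M(e^{itL}G)\|_{L^2_t\cH}.
\]
After conjugation by the flow and a rescaling of time, these are the norms of $B^{\pm1/2}_{2,1}(\R;\cH)$. Hence $X_T\subset\mathcal C(\R;\cH)$ and, for $\varphi\in\mathcal C_c^\infty(\R)$ and $|t_0|\le T$,
\begin{equation}\label{lin}
\begin{gathered}
\sup_t\|u(t)\|_{\cH}\lesssim\|u\|_{X_T},\qquad \|G\|_{Z_T}\le T\|G\|_{X_T},\\
\Big\|\varphi(\tfrac tT)\Big(e^{-itL}f+\int_{t_0}^te^{-i(t-t')L}G(t')\,dt'\Big)\Big\|_{X_T}\lesssim\|f\|_{\cH}+\|G\|_{Z_T}.
\end{gathered}
\end{equation}
Multipliers of order zero are bounded on $\cH$, $\cY$, $X_T$ and $Z_T$.

\subsection{Tools from real algebraic geometry and properties of the phase}

By (H0), $g$ is semialgebraic. So are all sets and functions obtained from it by derivatives, suprema and first order formulas. We use two standard facts \cite{BCR}.

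\smallskip
(S1) The number of connected components in a semialgebraic family of sets is bounded. Hence a $\mathcal C^1$ semialgebraic map $\Psi$ between open subsets of $\R^n$ satisfies $\int(F\circ\Psi)|\det D\Psi|\lesssim\int F$ for $F\ge0$, uniformly in any parameter on which it depends semialgebraically. All our changes of variables are of this kind.

\smallskip
(S2) A positive semialgebraic function of $R$ lies between $R^{-C}$ and $R^C$ for large $R$. For an open semialgebraic set $\cO$ and $R\ge2$, let $\cO_R=\{y\in\cO:|y|\le R,\ \operatorname{dist}(y,\partial\cO)\ge1/R\}$. Then a continuous semialgebraic function on $\cO$ is bounded by $R^C$ on $\cO_R$, and an increasing semialgebraic family $(K_R)$ of compact subsets of $\cO$ satisfies $K_R\subset\cO_{R^C}$.

\begin{lemma}\label{l:sublevel}
Let $G$ be a continuous semialgebraic function on an open semialgebraic set $\cO\subset\R^p\times\R^n$. Assume that there is no $z\in\R^p$ for which $G(z,\cdot)$ vanishes on a nonempty open set. There exist $\theta,C>0$ such that, for all $z$, $R\ge2$ and $h>0$, the set
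\[
E=\{y:(z,y)\in\cO_R,\ |G(z,y)|\le h\}
\]
has measure at most $R^Ch^\theta$.
\end{lemma}

\begin{proof}
Let $\ell(R,h)\le R$ be the supremum, over $z$, of the radii of the balls contained in $E$, or $0$ if there are none. This function is semialgebraic and nondecreasing in each variable. By compactness of $\cO_R$ it tends to $0$ with $h$. Applying (S2) to $\sup\{h\le1:\ell(R,h)\le1/R\}$, we find $C$ such that $\ell(R,R^{-C})\le1/R$ for all $R\ge2$. When $h\le R^{-C}$ we use this with $h^{-1/C}$ in place of $R$, and we get $\ell(R,h)\le R^2h^{1/C}$ in all cases. Every point of $E$ lies within $\ell(R,h)$ of $\partial E$, which is contained in an algebraic hypersurface of bounded degree. By Wongkew's theorem \cite{Won}, for $\ell\le R$ the $\ell$-neighborhood of such a hypersurface has measure $O(\ell R^{n-1})$ in a ball of radius $R$.
\end{proof}

The next lemma makes (H2) quantitative down to the zero frequency.

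\begin{lemma}\label{l:Theta}
For every triangle and every choice of signs, $\Theta\gtrsim k_1k_2k_3\jb{k_1}^{-4}\jb{k_3}^{2-3\nu}$.
\end{lemma}

\begin{proof}
We have $k_2\sim k_3$, so by (H3) we may assume that $k_3$ is bounded. Suppose that $\Theta=o(k_1k_3^2)$ along a convergent sequence of triangles with fixed signs. By (H2), $k_1\to0$. Then $|v_1|\to1$, so that $\rho=o(k_1)$ and $k_3-k_2\sim k_1$. Let $\kappa$ be the common limit of $k_2$ and $k_3$.

\case{Case 1: $\kappa=0$}
Eventually $k_3\ge\frac32k_1$. Since $g'''(0)\ne0$, we get $W\ge|v_2|\,\big||v_1|-|v_3|\big|\gtrsim k_3^2$, a contradiction.

\case{Case 2: $\kappa>0$}
Since $|v_2||v_1-v_3|\to0$, we have $|g'(\kappa)|\in\{0,1\}$. By (H1), $|g'(k_2)-g'(k_3)|\gtrsim k_1$. If $|g'(\kappa)|=1$, then $W\ge|v_1||v_2-v_3|\gtrsim k_1$. If $g'(\kappa)=0$, then $W\gtrsim|v_2|+|v_3|\gtrsim k_1$. Both are contradictions.
\end{proof}

We also need to know how the angle between two frequencies varies on a level set of $\Phi$. Here $k_1,k_2,k_3$ are not ordered. Fix the signs and an open interval $J\subset(0,\infty)$ on which $g'\ne0$. The map $k\mapsto(\Phi,k_2,k_3)$ is a diffeomorphism from the set of triples that satisfy the strict triangle inequalities and $k_1\in J$ onto an open semialgebraic set $\cO^J$. We define $\beta:\cO^J\to(0,\pi)$ by
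\[
k_1^2=k_2^2+k_3^2+2k_2k_3\cos\beta .
\]
The derivatives of $\beta$ are smooth and semialgebraic.

\begin{lemma}\label{l:angle}
There is no $z$ for which $\partial_{k_2}\partial_{k_3}\beta(z,\cdot,\cdot)$ vanishes on a nonempty open set.
\end{lemma}

\begin{proof}
Otherwise $\beta=p(k_2)+q(k_3)$ on a rectangle, on which we may assume $g'(k_2)g'(k_3)\ne0$. Take $X=-\iota_1\iota_2g(k_2)$ and $Y=\iota_1z-\iota_1\iota_3g(k_3)$ as coordinates, so that $g(k_1)=X+Y$. Let $\Gamma$ be the square of the inverse of $g|_J$. Expanding $\cos(p+q)$, we obtain an equation of Levi-Civita type,
\[
\Gamma(X+Y)=\sum_{i=1}^4A_i(X)B_i(Y),
\]
with smooth $A_i,B_i$. Differentiating in $Y$ shows that $\Gamma,\Gamma',\dots,\Gamma^{(4)}$ are linearly dependent on an interval. So $\Gamma$ solves a linear differential equation with constant coefficients, and extends to an entire function.

Write $g(k)^2=\mathcal G(k^2)$ with $\mathcal G$ rational. Then $\mathcal G(\Gamma(w))=w^2$ on $\mathbb C$. Being entire and algebraic, $\Gamma$ is a polynomial. It is not constant, so it takes every value, and $\mathcal G$ has no pole. Thus $\mathcal G$ is a polynomial and $\deg\mathcal G\cdot\deg\Gamma=2$. Since $g'''(0)\ne0$, $\mathcal G$ is not linear, and so $\Gamma$ is affine. The identity $k^2=\Gamma(g(k))$ extends to $\R$ and shows that $g$ is even, which is false.
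\end{proof}

\subsection{A bilinear estimate with a logarithmic loss}

Given $N_1,N_2,N_3\in2^{\mathbb Z}$, of which the two largest are comparable, we set
\[
\fm=(N_1N_2N_3)^{\frac12}\jb{N_{\min}}^{-2}\jb{N_{\max}}^{-\nu},\qquad \cN=2+N_{\max}+N_{\min}^{-1}.
\]
We say that $u_j\in L^2(\R\times\R^2)$ is a \emph{block} if its space-time Fourier transform $\tilde u_j$ is supported in $\{|\xi|\sim N_j,\ |\tau+\iota_jg(|\xi|)|\le2M_j\}$, where $M_j\ge1/T$. A block satisfies $\|u_j\|_{L^\infty_tL^2_x}\lesssim M_j^{1/2}\|u_j\|$.

\begin{lemma}\label{l:block}
Let $u_1,u_2,u_3$ be blocks. Then
\begin{align}
\Big|\int u_1u_2u_3\Big|&\lesssim N_{\min}T^{\frac12}M_{\max}^{-\frac12}\prod_jM_j^{\frac12}\|u_j\|,\label{triv}\\
\fm\,\Big|\int u_1u_2u_3\Big|&\lesssim\jb{N_{\max}}^{\frac\nu2-1}\log^2(T\cN)\prod_jM_j^{\frac12}\|u_j\|,\label{block}
\end{align}
provided that in \eqref{block} one of the norms $\|u_j\|$, chosen freely, is replaced by $\|u_j\|+\|\Omega u_j\|$.
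\end{lemma}

\begin{remark}
The two factors in $|v_j||v_p-v_q|$ correspond to a local smoothing estimate for one wave, as in \cite[Subsection 2.6]{Mel}, and to a one-dimensional bilinear estimate for the other two.
\end{remark}

\begin{proof}
The Cauchy--Schwarz inequality in $\tau$ and then in $\xi$ bounds the integral by $M_{\min}^{1/2}N_{\min}\prod\|u_j\|$, which gives \eqref{triv}.

For \eqref{block}, we integrate $\prod|\tilde u_j|$ over $\sum\xi_j=0$, $\sum\tau_j=0$. Let $k_j=|\xi_j|$ and $\sigma_j=\tau_j+\iota_jg(k_j)$, so that $\sum\sigma_j=\Phi$. The triple $(\xi_j)$ is determined by $k=(k_1,k_2,k_3)$, a rotation angle $\vartheta$ and an orientation, and
\begin{equation}\label{jac}
d\xi_1d\xi_2=\frac{k_1k_2k_3}{2\cA}\,dk\,d\vartheta .
\end{equation}
Let $G_j(k_j,\sigma_j)$ be $k_j^{1/2}$ times the $L^2$ norm of $\tilde u_j$ in the angular variable. For the chosen index we take the $L^\infty$ norm instead. By the Sobolev embedding on the circle, $\|G_j\|$ is controlled by the norm in the statement. After relabeling we may restrict to $k_1\le k_2\le k_3$. By H\"older's inequality in $\vartheta$ and Heron's formula, it is enough to prove
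\[
I:=\int\rho^{-\frac12}G_1G_2G_3\,dk\,d\sigma\lesssim\Theta_0^{-\frac12}\log^2(T\cN)\,\mathcal P,
\]
where $\Theta_0=\fm^2\jb{N_{\max}}^{2-\nu}$, $\mathcal P=\prod M_j^{1/2}\|G_j\|$, and $d\sigma=d\sigma_pd\sigma_q$ for any $p\ne q$.

Let $h=(T\cN)^{-C}$ with $C$ large. We first remove the region where $\rho\le h$, or $|g'(k_j)|\le h$ for some $j$. With $F_j(k_j)=\|G_j(k_j,\cdot)\|$, the integral in $\sigma$ is $O(M_{\min}^{1/2}F_1F_2F_3)$. For fixed $\rho$, Young's inequality bounds the integral of $F_1F_2F_3$ by $\|F_j\|_{L^1}\|F_p\|\|F_q\|$. By (H0) and (H1), the set $\{k\lesssim\cN:|g'(k)|\le h\}$ has measure $O(h)$. So this region contributes $O(T(\cN h)^{1/2}\mathcal P)$, which is acceptable because $\Theta_0\lesssim\cN^5$.

We split the rest into $O(\log(T\cN))$ regions $\rho\sim r$. We also restrict $k_2$ to an interval of length $\jb{N_{\min}}$. Since $0\le k_3-k_2\le k_1$, each $k_j$ then lies in an interval of length $O(\jb{N_{\min}})$, and the pieces are summed by the Cauchy--Schwarz inequality. Let $\cD=\jb{N_{\min}}\jb{N_{\max}}^\nu$. Lemma \ref{l:Theta} says that $\Theta\gtrsim\Theta_0$. So each region is a finite union of parts on which one of the following cases holds, for some permutation $(j,p,q)$. All integrals below are over such a part, in the coordinates $(k,\sigma_p,\sigma_q)$, and include the constraints $|\sigma_i|\le2M_i$.

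\case{Case 1: $|v_j||v_p-v_q|\gtrsim\Theta_0$}
By the Cauchy--Schwarz inequality,
\[
I^2\lesssim r^{-1}\Big(\int G_p^2G_q^2\,|v_j|\Big)\Big(\int G_j^2\,|v_j|^{-1}\Big).
\]
In the first integral, the map $k_j\mapsto\sigma_j$ has Jacobian $|v_j|$, which gives the bound $M_j\|G_p\|^2\|G_q\|^2$. In the second, the map $(k_p,k_q)\mapsto(\sigma_j,\rho)$ has Jacobian $|v_p-v_q|$, which gives the bound $rM_pM_q\Theta_0^{-1}\|G_j\|^2$. Hence $I\lesssim\Theta_0^{-1/2}\mathcal P$.

\case{Case 2: $\rho|v_j|\gtrsim\cD\Theta_0$ or $|\Phi|\gtrsim\cD\Theta_0$}
In the second situation we choose $j$ with $M_j=M_{\max}$, so that $M_j\gtrsim\cD\Theta_0$. For fixed $(k_p,k_q,\sigma_p,\sigma_q)$, the admissible $k_j$ then form a set of measure $O(rM_j/(\cD\Theta_0))$. This follows from $|\sigma_j|\le2M_j$ in the first situation and from $\rho\sim r$ in the second. Therefore
\[
I^2\lesssim\frac{M_j}{\cD\Theta_0}\|G_p\|^2\|G_q\|^2\int G_j^2 .
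\]
In the last integral we may assume $|v_p|\ge|v_q|$. We insert the factor $|v_p|/|v_q|\ge1$ and change variables from $k_p$ to $\sigma_j$. This gives
\[
\int G_j^2\lesssim M_pM_q\|G_j\|^2\int_{|g'(k_q)|\ge h}\frac{dk_q}{|g'(k_q)|}\lesssim M_pM_q\|G_j\|^2\,\cD\log\tfrac1h,
\]
because the zeros of $g'$ are simple, $|g'(k)|\gtrsim k^{-\nu}$ at infinity, and $k_q$ ranges over an interval of length $O(\jb{N_{\min}})$. Hence $I\lesssim\Theta_0^{-1/2}\log^{1/2}(T\cN)\,\mathcal P$.
\end{proof}

\begin{proposition}\label{p:log}
For $T\ge2$, $\|Q(u,w)\|_{Z_T}\lesssim(\log T)^5\|u\|_{X_T}\|w\|_{X_T}$.
\end{proposition}

\begin{proof}
The multipliers $m_j$ can be dropped. We localize the two inputs and the output at frequencies $N_1,N_2,N_3$ and modulations $M_1,M_2,M_3$, and we estimate each piece by duality. The weights in $\cH$ and in \eqref{Q} produce the factor
\[
\frac{(N_1N_2N_3)^{\frac12}}{\jb{N_3}^{\nu}}\,\frac{\jb{N_3/\delta}^s}{\jb{N_1/\delta}^s\jb{N_2/\delta}^s}\lesssim\frac{(N_1N_2N_3)^{\frac12}}{\jb{N_3}^{\nu}\jb{\min(N_1,N_2)}^{2}}\lesssim\fm,
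\]
since $s\ge2\ge\nu$. By the Leibniz rule, at most one input carries the derivative $\Omega$, and we put the extra derivative of \eqref{block} on the other. The norms of the inputs are $\ell^1$ sums in $M_1$ and $M_2$. It remains to sum over $(N_1,N_2,N_3,M_3)$ the quantity
\[
\mathcal K=\min\Big(\fm N_{\min}T^{\frac12}M_3^{-\frac12},\ \jb{N_{\max}}^{\frac\nu2-1}\log^2(T\cN)\Big).
\]
We have $\fm N_{\min}\lesssim\min(1,N_{\min})\jb{N_{\max}}^{1-\nu}$. It follows that $\mathcal K\lesssim T^C(\cN TM_3)^{-\theta}$ for some $\theta>0$. To see this, use the first bound if $\nu=2$, and a geometric mean with a small weight on the first bound if $\nu<2$. So, for $C'$ large, the terms with $\cN TM_3\ge T^{C'}$ have sum $O(T^{-1})$. There are $O(\log^3T)$ other terms, and each is $O(\log^2T)$.
\end{proof}

\subsection{Interaction with a localized wave}

We now gain a power of $T$ when one input is a smooth localized free wave. The other two functions have no angular regularity here, and this is where Lemma \ref{l:angle} is needed.

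\begin{lemma}\label{l:core}
There exist $\gamma_0,C>0$ with the following property. Let $R,T\ge2$. Let $\hat\phi=F(k)e^{in_1\vartheta}$ in polar coordinates, where $|n_1|\le R$, $\|F\|_{\mathcal C^3}\le R$, and $F$ is supported in $\{1/R\le k\le R,\ |g'g''|\ge1/R\}$. Then $u_1=\chi(t/T)e^{-i\iota_1tg(|D|)}\phi$ satisfies
\begin{equation}\label{decay}
\|u_1\|_{L^\infty}\le R^CT^{-1}.
\end{equation}
Furthermore, for all blocks $u_2,u_3$ with frequencies in $\{1/R\le|\xi|\le R\}$,
\begin{equation}\label{core}
\Big|\int u_1u_2u_3\Big|\le R^CT^{-\gamma_0}(M_2M_3)^{\frac12}\|u_2\|\|u_3\|.
\end{equation}
\end{lemma}

\begin{proof}
On the support of $\hat\phi$, the Hessian of $g(|\xi|)$ has eigenvalues $g''$ and $g'/k$, both at least $R^{-C}$ in modulus. We split $\hat\phi$ into at most $R^C$ pieces supported in discs on which the gradient of $g(|\xi|)$ at $\xi$ and at $\xi+\eta$ differ by at least $R^{-C}|\eta|$. For each piece we write the square modulus of the oscillatory integral as an integral in $(\xi,\eta)$. Three integrations by parts in $\xi$ bound it by $R^C\int(1+|t\eta|)^{-3}d\eta\le R^Ct^{-2}$. This proves \eqref{decay}.

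By \eqref{decay} and H\"older's inequality, \eqref{core} holds with $\gamma_0=0$. We may therefore assume that $R$ is smaller than any fixed small power of $T$. If $M_2\ge T^{-1/2}$, the bound $\|u_1\|_{L^2_tL^\infty_x}\|u_2\|\|u_3\|_{L^\infty_tL^2_x}$ gives \eqref{core} with $\gamma_0=\frac14$, and similarly if $M_3\ge T^{-1/2}$. Otherwise we write, for $j=2,3$,
\[
u_j=\int_{|\sigma_j|\le2M_j}e^{it\sigma_j}e^{-i\iota_jtg(|D|)}f_{j,\sigma_j}\,d\sigma_j,\qquad\int\|f_{j,\sigma_j}\|\,d\sigma_j\lesssim M_j^{\frac12}\|u_j\|.
\]
It then suffices to bound by $R^CT^{-\gamma_0}\|f_2\|\|f_3\|$ the integral
\[
\int_{\xi_1+\xi_2+\xi_3=0}\psi(\Phi)\,\hat\phi(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3),\qquad\psi(z)=T\hat\chi(T(z-\sigma)),\quad|\sigma|\le4T^{-\frac12}.
\]
Note that $\int|\psi|\lesssim1$ and $\int|z-\sigma||\psi|\lesssim T^{-1}$, and that $\int\psi=0$ because $\chi(0)=0$.

We use \eqref{jac} and expand $\hat f_2,\hat f_3$ in angular Fourier series. The integral in $\vartheta$ couples the mode $n$ of $f_2$ only to the mode $-n-n_1$ of $f_3$. So we have to bound, uniformly in $n\in\mathbb Z$, the norm on $L^2([1/R,R])$ of the operator with kernel
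\[
K_n(k_2,k_3)=\int_{|k_2-k_3|}^{k_2+k_3}\psi(\Phi)\,\frac{k_1(k_2k_3)^{\frac12}}{\cA}\,F(k_1)\,e^{\pm i(n\beta-n_1\alpha)}\,dk_1 .
\]
Here the $k_j$ are not ordered, and $\alpha,\beta\in(0,\pi)$ are the angles that $\xi_1,\xi_2$ make with $\xi_3$. We may assume that $F$ is supported in one of the finitely many intervals $J$ on which $g'\neq 0$. We take $z=\Phi$ as variable of integration. Let $r=T^{-\eta}$, with $\eta\in(0,\frac18)$ to be chosen, and split the integral with the cutoff $\chi_0(\cA/r)$.

\case{Case 1: $\cA\le2r$}
The distance from $k_1$ to the nearest endpoint $k_1^0$ of the interval of integration is the quantity $\rho$ of the reordered triangle. Hence $\rho\le R^Cr^2$ and $k_1^0\ge1/(2R)$. The value of $\Phi$ at $k_1^0$ is one of the analytic functions
\[
\Psi(k_2,k_3)=\iota_1g(\pm k_2\pm k_3)+\iota_2g(k_2)+\iota_3g(k_3),
\]
and $|\Psi-\Phi|\le R^C\rho$. With $r'=R^Cr^2\ge T^{-1/4}$, this part of $|K_n|$ is bounded by a sum of terms
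\[
R^C\int|\psi(z)|\,|\Psi-z|^{-\frac12}\mathbf 1_{|\Psi-z|\le r'}\,dz .
\]
The range $|z|\ge r'$ contributes $O(R^C/T)$ by the decay of $\hat\chi$. Fix $|z|\le r'$. Up to signs, the components of $\nabla\Psi$ are two of the differences $v_p-v_q$ for the flat triangle. So Lemma \ref{l:Theta} gives $|\Psi|+|\nabla\Psi|\ge R^{-C}$. Since $|\Psi|\le2r'$ and $R$ is a small power of $T$, we get $|\nabla\Psi|\ge R^{-C}$. By symmetry we consider the region where $|\partial_{k_3}\Psi|\ge R^{-C}$. For $\theta>0$ small, we have on this region
\[
\sup_{k_2}\int|\Psi-z|^{\theta-1}\mathbf 1_{|\Psi-z|\le r'}\,dk_3\le R^C(r')^\theta,\qquad\sup_{k_3}\int|\Psi-z|^{-\theta}dk_2\le R^C .
\]
The first bound is a change of variables. The second follows from Lemma \ref{l:sublevel}, with parameters $(z,k_3)$. Indeed, if $\Psi-z$ vanished for $k_2$ in an interval, we would have $g'(\cdot+k_3)=\pm g'$ on $\R$, and a nonconstant semialgebraic function is not periodic. By the Cauchy--Schwarz inequality, this part of $K_n$ has norm at most $R^C(r^\theta+T^{-1})$.

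\case{Case 2: $\cA\ge r$}
Let $R'=R/r$. After inserting smooth cutoffs in $k_2$ and $k_3$, this part of $K_n$ is
\[
\int\psi(z)K_{n,z}\,dz,\qquad K_{n,z}(k_2,k_3)=\mathfrak a(z,k_2,k_3)\,e^{\pm in\beta(z,k_2,k_3)}.
\]
By (S2), $\mathfrak a$ is supported in $\cO^J_{R'^C}$, and on this set $\mathfrak a$, $\nabla\mathfrak a$, $\nabla\beta$ and $\nabla^2\beta$ are bounded by $R'^C$.

If $|n|\le T^{1/2}$, we subtract $K_{n,\sigma}$ under the integral, using $\int\psi=0$. The kernel is then bounded by $R'^C\jb{n}/T\lesssim R'^CT^{-1/2}$, which also controls its norm.

If $|n|>T^{1/2}$, we fix $z$ and write
\[
\|K_{n,z}\|^4\le\iint\Big|\int K_{n,z}(k_2,k_3)\overline{K_{n,z}(k_2',k_3)}\,dk_3\Big|^2dk_2\,dk_2' .
\]
The inner integral is at most $R'^C$. The derivative of its phase is $\pm nG$, where
\[
G=\partial_{k_3}\beta(z,k_2,k_3)-\partial_{k_3}\beta(z,k_2',k_3).
\]
We split it with $\chi_0(G/h)$, and we integrate by parts once where $|G|\ge h$. By Lemma \ref{l:angle}, $G$ vanishes on no open set of $(k_2,k_2',k_3)$. Lemma \ref{l:sublevel} then gives
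\[
\|K_{n,z}\|^4\le R'^C\big(|n|^{-1}h^{-2}+h^\theta\big).
\]
We take $h=T^{-1/8}$. For all $n$, the part of $K_n$ in Case 2 thus has norm at most $(R/r)^CT^{-\gamma_1}$, where $C$ and $\gamma_1>0$ do not depend on $\eta$.

\smallskip
Choosing $\eta$ small enough, we obtain \eqref{core}.
\end{proof}

\begin{proposition}\label{p:gain}
There exists $\gamma>0$ such that, for $T\ge2$,
\[
\big\|Q\big(\chi(t/T)e^{-itL}f,w\big)\big\|_{Z_T}\lesssim T^{-\gamma}\|f\|_{\cY}\|w\|_{X_T}.
\]
\end{proposition}

\begin{proof}
We drop the multipliers $m_j$, consider one component of $f$, and assume $\|f\|_{\cY}=1$. Let $R=T^\eta$ with $\eta>0$ small. By Proposition \ref{p:log} we may assume that $R$ is large. Write $k^{-1/2}\jb{k/\delta}^s\hat f=\sum_nF_n(k)e^{in\vartheta}$. Then
\[
\sum_n\jb{n}^2\int_0^\infty\Big(\big(k^{-\frac12}+k^6+n^2\big)|F_n|^2+|kF_n'|^2\Big)k\,dk\lesssim1,
\]
and in particular $\sum_n\jb{n}^2|F_n(k)|^2\lesssim k^{-2}$. We discard the modes $|n|>R$. We remove, with a smooth cutoff, the ranges $k\le1/R$ and $k\ge R$ and the $1/R$-neighborhoods of the finitely many positive zeros of $g'g''$. Finally we mollify the $F_n$ at scale $R^{-C}$. This produces a function $f^\flat$ with $\|f-f^\flat\|_{\cH}\lesssim R^{-1/4}$. By Proposition \ref{p:log}, $f-f^\flat$ contributes $O(R^{-1/4}\log^5T)$.

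For $f^\flat$ we follow the proof of Proposition \ref{p:log}. The terms with $\cN TM_3\ge T^{C'}$ contribute $O(T^{-1})$. In each of the $O(\log^3T)$ other terms we do not decompose the first input in modulation. After normalization, this input is
\[
u_1=\chi(t/T)e^{-i\iota_1tg(|D|)}\phi,\qquad\phi=N_1^{-\frac12}\jb{N_1/\delta}^sP_{N_1}\Omega^if^\flat,\quad i\in\{0,1\}.
\]
We have $1/R\lesssim N_1\lesssim R$, and $\phi$ is a sum of $O(R)$ functions to which Lemma \ref{l:core} applies with a fixed power of $R$ in place of $R$. In particular
\begin{equation}\label{nice}
\|u_1\|_{L^1_tL^\infty_x}+\|\phi\|+\|\Omega\phi\|\le R^{C_1}.
\end{equation}
It is enough to show that, for all blocks $u_2,u_3$,
\begin{equation}\label{goal}
\fm\,\Big|\int u_1u_2u_3\Big|\lesssim\big(R^{-1}\log^2T+R^CT^{-\gamma_0}\big)(M_2M_3)^{\frac12}\|u_2\|\|u_3\|.
\end{equation}
Let $R_2=R^{C_2}$ with $C_2$ large compared to $C_1$. If all the $N_j$ lie in $[1/R_2,R_2]$, then \eqref{goal} follows from \eqref{core}. If $N_{\min}<1/R_2$, then $N_{\max}\lesssim R$ and $\fm\lesssim RR_2^{-1/2}$. If $N_{\max}>R_2$ and $\nu=2$, then $\fm\lesssim R_2^{-1}$. In these two situations \eqref{goal} follows from \eqref{nice} and H\"older's inequality. If $N_{\max}>R_2$ and $\nu<2$, we decompose $u_1$ in modulation and apply \eqref{block} with the angular derivative on $u_1$. This gives the constant $R_2^{\nu/2-1}R^{C_1}\log^2T$, and \eqref{goal} again holds. We conclude by taking $\eta$ small.
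\end{proof}

\subsection{Global existence and scattering}

\begin{theorem}\label{t:general}
Assume {\rm(H0)--(H3)}. There exist $c_0,C>0$, independent of $\delta\in(0,1]$, with the following property. Let $\Lambda\ge2$, $\eps_0>0$ and $u_0$ satisfy
\[
\|u_0\|_{\cH_\delta}\le\eps_0,\qquad\|u_0\|_{\cY_\delta}\le\Lambda\eps_0,\qquad\eps_0(\log\Lambda)^6\le c_0 .
\]
Then \eqref{eq} has a unique solution $u\in\mathcal C(\R;\cY_\delta)$ with $u(0)=u_0$. Its profile $f(t)=e^{itL}u(t)$ has limits $f_{\pm\infty}$ in $\cH_\delta$ as $t\to\pm\infty$, and
\[
\sup_t\|f(t)-u_0\|_{\cH_\delta}\le C\eps_0^2(\log\Lambda)^5,\qquad\|f(t)-f_{\pm\infty}\|_{\cH_\delta}\le\frac{C\eps_0^2(\log\Lambda)^{11}}{(\log|t|)^{6}}\quad\text{for }\pm t\ge2 .
\]
\end{theorem}

\begin{remark}
The weighted norm may be as large as $\exp(c_1\eps_0^{-1/6})$ for some $c_1>0$. Since $\cH\subset L^\infty$, the theorem, \eqref{decay} and a density argument also give $\|u(t)\|_{L^\infty}\to0$.
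\end{remark}

\begin{proof}
By symmetry we only consider $t\ge0$. We will choose $\kappa\in(0,1)$ small, then $A$ large, then $c_0$ small. Let $j_0=\lceil A\log\Lambda\rceil$, so that $\eps_0j_0^6$ is as small as we wish.

\case{Step 1: setting of the induction}
Take $T=2^{j_0}$ and the cutoff $\chi_0(t/T)$. By \eqref{lin} and Proposition \ref{p:log}, the Duhamel map is a contraction on a ball of radius $C\eps_0$ in $X_T$, with Lipschitz constant $O(\eps_0j_0^5)$. This gives a solution on $[0,2^{j_0}]$ with
\begin{equation}\label{first}
\|f(t)-u_0\|_{\cH}\lesssim\eps_0^2j_0^5 .
\end{equation}
For $j\ge j_0$ and $T=2^j$, we look for the solution on $[T,2T]$ in the form
\[
u=\chi(t/T)e^{-itL}f(T)+w,\qquad w=\mathcal IQ(u,u),\qquad\mathcal IG:=\chi(t/T)\int_T^te^{-i(t-t')L}G(t')\,dt' .
\]
Let $d_j=\eps_0^2j_0^{11}j^{-7}$. We prove the following statement by induction on $j$.

\smallskip
$(\mathrm P_j)$ If $\|w\|_{X_T}\le d_j$, then $\|\mathcal IQ(u,u)\|_{X_T}\le d_j$, and $2\,\mathcal IQ(u,\cdot)$ has norm at most $\frac12$ on $X_T$.
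\smallskip

\noindent This statement provides a fixed point $w$, and $\|f(t)-f(T)\|_{\cH}\lesssim d_j$ on $[T,2T]$. Since $\sum_{i\ge j}d_i\lesssim\eps_0^2j_0^{11}j^{-6}$, the estimates of the theorem follow from \eqref{first} and the $(\mathrm P_j)$.

\case{Step 2: polynomial growth of the weighted norm}
Assume $(\mathrm P_i)$ for $j_0\le i<j$. Then $\|f(t)\|_{\cH}\lesssim\eps_0$ on $[0,2^j]$. We claim that $u\in\mathcal C([0,2^j];\cY)$ and that
\begin{equation}\label{growth}
\|f(2^i)\|_{\cY}\le\eps_0(\Lambda2^i)^{C_3}\qquad\text{for }j_0\le i\le j,
\end{equation}
where $C_3$ does not depend on $\kappa$ or $A$.

Consider successively the unknowns $y=\partial u$, $\partial^2u$, $\partial^3u$, $\Omega u$ and $Su$. Each solves
\[
\partial_ty+iLy=2Q(u,y)+\mathcal F .
\]
The source $\mathcal F$ is a sum of terms of the form \eqref{Q} in $u$ and the previous unknowns. For $Su$ it also contains $\pm i|D|g'(|D|)u_\pm$, which is controlled by $\jb{D}^3u$. On each of our time intervals, the term $2Q(u,y)$ is absorbed thanks to Step 1 or $(\mathrm P_i)$. If $t_0$ is the left endpoint of the interval, we get
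\[
\|y\|_{X_T}\le C\|y(t_0)\|_{\cH}+C\|\mathcal F\|_{Z_T}.
\]
This computation is justified by performing it on the Picard iterates, which stay in the same ball, and passing to the limit. By Proposition \ref{p:log} and \eqref{lin}, $\|\mathcal F\|_{Z_T}$ is at most $CT$ times a sum of norms, or products of two norms, of $u$ and the previous unknowns. Now a recurrence $x_{i+1}\le Cx_i+\eps_0(\Lambda2^i)^{C}$ with $x_{j_0}\le\eps_0(\Lambda2^{j_0})^C$ implies $x_i\le\eps_0(\Lambda2^i)^{C'}$, with $C'$ depending only on $C$. So each unknown in turn satisfies a bound of the form \eqref{growth}.

For the low frequency weight, the inclusion $L^2*L^2\subset L^\infty$ on the Fourier side gives
\[
\big\|\chi_0(|D|)|D|^{-\frac14}Q(u,u)\big\|_{\cH}\lesssim\|\jb{D}u\|_{\cH}^2,
\]
which we integrate in time. Finally $\|f(t)\|_{\cY}\lesssim\jb{t}\|u(t)\|_{\cY}$. This proves the claim.

\case{Step 3: proof of $(\mathrm P_j)$}
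Let $i=\lfloor\kappa j\rfloor$. We set $f_*=f(2^i)$ if $i\ge j_0$, and $f_*=u_0$ otherwise. We choose $\kappa$ so that $\kappa C_3\le\gamma/4$, and $A$ so large that $\Lambda^{C_3}\le2^{\gamma j_0/4}$. In both cases, \eqref{first}, \eqref{growth} and the induction hypothesis give
\[
\|f_*\|_{\cY}\le\eps_0T^{\frac\gamma2},\qquad\|f(T)-f_*\|_{\cH}\lesssim e_j:=\eps_0^2j_0^{11}(\kappa j)^{-6}.
\]
Let $\|w\|_{X_T}\le d_j$. We write $u=u_*+u'$ with $u_*=\chi(t/T)e^{-itL}f_*$. Then $\|u'\|_{X_T}\lesssim e_j$, and both $u$ and $u'$ are $O(\eps_0)$ in $X_T$. We have
\[
Q(u,u)=Q(u_*,u+u')+Q(u',u').
\]
We apply Proposition \ref{p:gain} to the first term and Proposition \ref{p:log} to the second. This yields
\[
\|\mathcal IQ(u,u)\|_{X_T}\lesssim\eps_0^2\,2^{-\frac{\gamma j}2}+j^5e_j^2=\eps_0^2\,2^{-\frac{\gamma j}2}+\kappa^{-12}\eps_0^2j_0^{11}d_j .
\]
In the same way, the norm of $\mathcal IQ(u,\cdot)$ is $O(\eps_0+j^5e_j)=O(\eps_0+\kappa^{-6}\eps_0^2j_0^{10})$. So $(\mathrm P_j)$ holds if $A$ is large and $c_0$ is small.

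\case{Step 4: uniqueness}
Let $\check u$ be a solution, continuous with values in $\cY$, which agrees with $u$ at some time. By translation we call this time $0$. Since $H^{s+1/2}$ is an algebra, the profiles of $u$ and $\check u$ are $\mathcal C^1$ with values in $\cH$. Stop these profiles outside $[-\tau,\tau]$ and multiply them by $\chi_0$. As $H^1\subset B^{1/2}_{2,1}$, we obtain extensions of $u$ and $\check u$ whose $X_2$ norm is at most $C\eps_0+O(\tau^{1/2})$. For small $\tau$, Proposition \ref{p:log} applied to $Q(u-\check u,u+\check u)$, in the norm of restrictions to $[-\tau,\tau]$, shows that $u=\check u$ on this interval.
\end{proof}

\section{Examples}

We now prove Theorem \ref{t:abcd}. We first put \eqref{abcd} in the form \eqref{eq}, and then check (H0)--(H3) for each family.

\subsection{The $abcd$-Boussinesq systems}\label{ss:reduction}

The quantity $\operatorname{curl}V$ is conserved. Let $\delta=\sqrt\mu$. The change of unknown $\tilde U(t,x)=\eps U(\delta t,\delta x)$ reduces \eqref{abcd} to the case $\eps=\mu=1$, and
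\begin{equation}\label{scaling}
\|\tilde U\|_{\cH_\delta}=\eps\mu^{-\frac34}\|U\|_{\cH_1},\qquad\|\tilde U\|_{\cY_\delta}\le\eps\mu^{-\frac34}\mu^{-\frac18}\|U\|_{\cY_1}.
\end{equation}
We drop the tildes and write $V=\nabla|D|^{-1}q$. We define
\[
\varpi(k)=\sqrt{\frac{1-ak^2}{1-ck^2}\cdot\frac{1+dk^2}{1+bk^2}},\qquad g(k)=k\,\varpi(k)\,\frac{1-ck^2}{1+dk^2},
\]
where the first fraction in $\varpi$ is understood to be $1$ if $a=c$. In the three families, $\varpi(|\xi|)$ and its inverse are symbols of order zero. The unknowns $u_\pm=\zeta\pm i\varpi(|D|)q$ satisfy
\[
\partial_tu_\pm\pm ig(|D|)u_\pm=-(1-b\Delta)^{-1}\nabla\cdot(\zeta V)\mp\tfrac i2\,\varpi(|D|)|D|(1-d\Delta)^{-1}|V|^2 .
\]
This has the form \eqref{eq}--\eqref{Q}, with $\nu=2$ in (I) and (II), and $\nu=0$ in (III). The relation $u_-=\overline{u_+}$ is preserved, by uniqueness. By \eqref{scaling}, Theorem \ref{t:abcd} follows from Theorem \ref{t:general} with $\eps_0=C\eps\mu^{-3/4}\|U_0\|_{\cY_1}$ and $\Lambda=2/\mu$, once (H0)--(H3) are verified. These assumptions are invariant under $g(k)\to g(\lambda k)/\lambda$, that is, under dilations of $(a,b,c,d)$.

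We have $g'''(0)=-3(a+b+c+d)$. In (I) we exclude from now on the parameters for which
\begin{equation}\label{lines}
(a+b+c+d)\,(ac-bd)\,(abc+abd+acd+bcd)=0 .
\end{equation}
As $k\to\infty$ we then have (compare with \cite[Table 1]{Mel})
\[
\text{(I)}\ \ g'=\ell+\ell_1k^{-2}+O(k^{-4}),\qquad\text{(II)}\ \ g'=\ell_1k^{-2}+O(k^{-4}),\qquad\text{(III)}\ \ g'=\ell_1k^2+O(1),
\]
where $\ell=\sqrt{ac/bd}\ne1$ and, in each case, $\ell_1\ne0$. So (H0) holds.

We next check (H3) for $k_1\ge K$, with $K$ large. Suppose first that $k_3\ge\frac32k_1$. The inequality $W\ge|v_2|\,\big||v_1|-|v_3|\big|$ gives $W\gtrsim k_1^{-2}k_3^{-2}$ in (I) and (II), and $W\gtrsim k_3^4$ in (III). If $k_3<\frac32k_1$, then $\rho>k_1/2$ and $|v_3|\gtrsim k_3^{2-2\nu}$, so that $\Theta\gtrsim k_3^{2-3\nu}$. These bounds imply (H3).

For each family it remains to verify (H1), (H2) in the form of Remark \ref{r:H2}, and
\begin{equation}\label{lowhigh}
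\Theta\gtrsim k_3^{4-3\nu}\qquad\text{for }k_1\le K\text{ and }k_3\text{ large}.
\end{equation}

\subsection{KdV--KdV systems}

Here \eqref{lowhigh} follows from $W\ge|v_2||v_1-v_3|\gtrsim k_3^4$. If $a,c<0$, then $g'$ is strictly increasing on $[0,\infty)$ with $g'(0)=1$, and (H1) and (H2) are clear.

If $a=c>0$, we may take $g(k)=k-k^3$. There is a space-time resonance at $(k,k,2k)$ with $k^2=\frac25$, and the waves with $k^2=\frac23$ travel at the speed of long waves. Assumption (H1) is clear. The only positive zero of $g'$ is $k_0=1/\sqrt3$, and $g(2k_0)=-g(k_0)\ne0$. A triangle of type (A) or (C) must be $(k_0,k_0,k_0)$ or $(k_0,k_0,2k_0)$. Then $\Phi$ is an odd multiple of $g(k_0)$, and does not vanish.

The function $|g'|$ takes each value at most twice on $(0,\infty)$. So a triangle of type (B) has the form $(k,k,2k)$ with $|1-3k^2|=|1-12k^2|$, that is, $k^2=\frac2{15}$. Then $\Phi=\frac k{15}(\pm13\pm13\pm14)\ne0$.

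\subsection{BBM--BBM systems}

We may assume $bd=1$. Then
\[
g(k)=\frac{k}{\sqrt{1+(b+d)k^2+k^4}},\qquad g'(k)=\frac{1-k^4}{(1+(b+d)k^2+k^4)^{3/2}} .
\]
The function $g(k)/k$ is decreasing, and $|g'(k)|\le g(k)/k<1$ for $k>0$. The only positive zero of $g'$ is $k=1$, and it is simple. This proves (H1). A triangle of type (A) or (C) is $(1,1,1)$ or $(1,1,2)$. Neither is resonant, since $0<g(2)<g(1)$.

Consider a flat resonant triangle. Since $g(k_3)<g(k_1)+g(k_2)$, the resonance reads
\[
g(x)=g(y)+g(x+y),\qquad\{x,y\}=\{k_1,k_2\}.
\]
Such resonances do exist. We have $-g'<g(1)$ everywhere, so that $g(y)=g(x)-g(x+y)<y\,g(1)$, and this forces $y>1$. The waves $y$ and $x+y$ carry the same sign $\iota$. Their velocities $\iota g'(y)$ and $-\iota g'(x+y)$ are therefore nonzero and of opposite signs. The triangle is not of type (B), and (H2) holds.

Finally, let $k_1\le K$ and $k_3\to\infty$. We have $W\gtrsim k_3^{-2}(|g'(k_1)|-o(1))$ and $|\Phi|\ge g(k_1)-o(1)$. Since $|g'|+g$ is bounded below on $[0,K]$, \eqref{lowhigh} follows.

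\subsection{Generic systems}\label{ss:generic}

Fix $b,d>0$. We define $\mathcal E_{b,d}$ as the set of $(a,c)\in(-\infty,0)^2$ for which \eqref{lines} holds, or (H1) fails, or (H2) fails. With $z=k^2$, $\Sigma=-(a+c)$ and $\Pi=ac$, we have
\[
g(k)=k\sqrt{\frac{A(z)}{B(z)}},\qquad A(z)=1+\Sigma z+\Pi z^2,\qquad B(z)=(1+bz)(1+dz).
\]

\begin{proposition}\label{p:generic}
The set $\mathcal E_{b,d}$ is contained in an algebraic curve. Outside $\mathcal E_{b,d}$, the bound \eqref{lowhigh} holds.
\end{proposition}

\begin{remark}
The exceptional parameters $(a,b,c,d)$ form a cone. They are therefore also negligible under the physical constraint $a+b+c+d=\frac13$, and within the Hamiltonian family $b=d$. Note also that (H1) and (H2) hold whenever $g'>0$ and $g(k)/k$ is strictly monotone. For instance, no system with $b=d$ and $a=c<-b/9$, $a\ne-b$, is exceptional.
\end{remark}

\begin{proof}
We begin with \eqref{lowhigh}. It is enough to bound $W+|\Phi|+\rho\max|v_j|$ from below. Suppose that this quantity tends to $0$ along a sequence with fixed signs, $k_1\to\kappa\in[0,K]$ and $k_3\to\infty$. Since $|v_2|$ and $|v_3|$ tend to $\ell>0$, the three velocities have a common limit $v=\pm\ell$, and $\rho\to0$. Passing to the limit in $v_1$ and $\Phi$, we find $\iota_1g'(\kappa)=v$ and $\iota_1g(\kappa)=v\kappa$. As $\ell\ne1$, we have $\kappa>0$, and $\kappa^2$ is a double root of $A-\ell^2B$. This is impossible, because $A-\ell^2B$ is a nonzero polynomial of degree at most one.

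The set $\mathcal E_{b,d}$ is semialgebraic, so it suffices to show that it has measure zero. We show that (H1) and (H2) hold for almost every $(\Sigma,\Pi)\in(0,\infty)^2$. We use the parametric form of Sard's theorem: a regular value of a smooth function of $(k,\Sigma,\Pi)$ is a regular value of the function of $k$ alone, for almost every $(\Sigma,\Pi)$. Let $\omega=zg/(2A)$, which is positive for $k>0$. Then $\partial_\Sigma g=\omega$ and $\partial_\Pi g=z\omega$.

\case{Assumption (H1)}
We have $\partial_\Sigma g'=\omega'$ and $\partial_\Pi g'=z\omega'+2k\omega$, and these do not vanish together. So $0$, $1$ and $-1$ are regular values of $g'$ on $(0,\infty)$, for almost every $(\Sigma,\Pi)$.

\case{Types (A) and (B)}
Suppose that $\Phi=\partial_\Sigma\Phi=\partial_\Pi\Phi=0$ at some point of $(0,\infty)^3$. With $z_j=k_j^2$ and $\lambda_j=\iota_jg(k_j)/A(z_j)\ne0$, this means that $\sum\lambda_jp(z_j)=0$ for $p=A$, $z$ and $z^2$. The same then holds for every polynomial $p$ of degree at most two. If one $z_j$ differs from the other two, we get $\lambda_j=0$. If the three are equal, we get $\iota_1+\iota_2+\iota_3=0$. Both are impossible.

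So, for almost every $(\Sigma,\Pi)$, $0$ is a regular value of $\Phi$ on $(0,\infty)^3$, and of its restriction to the plane $k_3=k_1+k_2$. The gradients of these two functions are $(v_1,v_2,-v_3)$ and $(v_1-v_3,v_2-v_3)$. This excludes types (A) and (B).

\case{Type (C)}
As in \cite[Subsection 3.5]{Mel}, $g'$ has the sign of
\[
P(z)=1-bdz^2+\Sigma\big(2z+(b+d)z^2\big)+\Pi\big(3z^2+2(b+d)z^3+bdz^4\big).
\]
By Descartes' rule, $P$ has at most two positive roots. Let $\mathcal U$ be the open set of $(\Sigma,\Pi)$ for which $P$ takes a negative value on $(0,\infty)$. Outside $\mathcal U$, (H1) implies that $g'$ has no zero. Since $P$ increases with $\Sigma$ and $\Pi$, the set $\mathcal U$ is connected and contains all small $(\Sigma,\Pi)$. On $\mathcal U$, $g'$ has two simple positive zeros $x<y$, which depend analytically on $(\Sigma,\Pi)$. The sides of a triangle of type (C) are $(x,x,2x)$, $(y,y,2y)$ or $(x,y,y\pm x)$. Each corresponding $\Phi$ is analytic on $\mathcal U$. It is therefore enough to show that it does not vanish when $(\Sigma,\Pi)$ is small.

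As $(\Sigma,\Pi)\to0$, $g$ converges locally uniformly to $g_0=k/\sqrt B$. The zero $x$ tends to the point $x_0$ where $g_0$ is maximal, and $y\to\infty$. We have $g(y)=\min_{k\ge x}g(k)\to0$. Also $g(y\pm x)\to0$, because $|kg'/g|\le3$.

For $(x,y,y\pm x)$ we get $|\Phi|\to g_0(x_0)>0$. For $(x,x,2x)$ the limit is not zero, since $0<g_0(2x_0)<g_0(x_0)$. For $(y,y,2y)$, a resonance means $g(2y)=2g(y)$, that is,
\[
\frac{A(4z)}{A(z)}=\frac{B(4z)}{B(z)}\qquad\text{at }z=y^2 .
\]
The right-hand side tends to $16$. On the other hand, $g'(y)=0$ gives $zA'/A=zB'/B-1<1$. Hence $\Pi z^2<1$, and $A(4z)<9A(z)$. So this triangle is not resonant either.
\end{proof}

This completes the proof of Theorem \ref{t:abcd}.

\end{document}
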